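\documentclass[prl,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Non-Abelian spin-orbit coupling and a strong topological insulator for neutral atoms without near-resonant light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how a static magnetic field gradient, far-detuned light and four uniform radio-frequency pulses per cycle turn two spin states in an optical lattice into a three-dimensional strong topological insulator. The pulses give the cycle a Kramers time-reversal symmetry which remains exact in the presence of arbitrary static Zeeman shifts, higher bands and contact interactions. We solve the tight-binding model at finite driving frequency and find its $\mathbb{Z}_2$ indices and the parity of the number of surface Dirac cones. For a cycle of duration $T$, all gaps can be made larger than $1.43\,\hbar/T$, more than twice the width of any band.
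\end{abstract}
\maketitle

Spin-orbit coupling and time-reversal symmetry together give rise to topological insulators \cite{hasan}. In two dimensions, such an insulator can be assembled from two opposite quantum Hall states, one for each spin \cite{km}. The strong topological insulator in three dimensions has no such decomposition, and its surfaces carry an odd number of Dirac cones \cite{fkm}. In quantum gases, spin-orbit coupling is usually produced by Raman spin-flips \cite{lin,wu}, which in alkali atoms come with heating by photon scattering.

Kennedy \emph{et al.} \cite{kennedy} avoided this heating by combining a magnetic field gradient with far-detuned laser-assisted tunneling, and Aidelsburger \emph{et al.} \cite{aidels} demonstrated the resulting spin-dependent flux. This gauge field is Abelian and conserves $\sigma_z$. Spin mixing without Raman spin-flips has been proposed using gradient pulses \cite{anderson,xu}, driven lattices \cite{hauke,struck} and atom chips \cite{goldman}. Grusdt \emph{et al.} \cite{grusdt} showed that microwaves and lattice shaking convert the spin-dependent flux model into a two-dimensional $\mathbb{Z}_2$ insulator. For three dimensions, there are two-component lattice models which assume spin-mixing tunneling \cite{li,scheurer,liu}. The explicit atomic schemes we know of use at least four internal states, coupled by Raman beams \cite{bermudez,lin26} or on a clock transition \cite{beri}.

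Mixing the spins also creates a new difficulty. A Zeeman shift $b\sigma_z$, which is harmless while $\sigma_z$ is conserved, now breaks the protecting symmetry. Spin states which respond to a gradient also respond to stray fields, and one milligauss shifts them by much more than a typical topological gap.

Here we extend the approach of Ref.~\cite{kennedy} to a strong topological insulator and remove this difficulty. We establish three results. First, a mirror-symmetric cycle with two $\pi$ pulses has an exact Kramers symmetry for \emph{any} static Zeeman profile. This holds for the interacting Hamiltonian in continuous space. Second, two additional $\pi/2$ pulses suffice for a strong topological insulator, which we solve in the tight-binding model without a high-frequency expansion. Third, uniform Zeeman shifts drop out of the spectrum, and the effect of nonuniform ones is bounded independently of the system size. To our knowledge, no earlier scheme reaches this phase with two spin states and only spin-independent light, or protects its symmetry against static fields.

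The principle is to apply the Abelian coupling of Ref.~\cite{kennedy} in the $xz$ and $yz$ planes in turn, with the spin axis rotated in between. Alternating spin axes were used for free atoms in \cite{anderson,xu}, and alternating tunneling directions in \cite{sorensen}. The outcome is a kicked version of the $SU(2)$ Hofstadter model of Li \cite{li}, which derives from three-dimensional Landau levels \cite{lzw}. Li introduced the layer potential and the decomposition by helicity used below, and identified the orthogonal spin axes on $x$ and $y$ bonds as the main experimental obstacle. The $\pi$ pulses form spin echoes \cite{hahn}. Driving has been used before to suppress field noise \cite{trypo} and to enforce symmetries \cite{agarwal}, and cycles with time-reversed halves appear in \cite{kitagawa,grusdt}. In our cycle, the echo makes the stray field itself time-reversal symmetric, so the field need not be small.

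We start with the symmetry. We set $\hbar=1$ and use the rotating-wave description of the radio-frequency (RF) carrier. An ideal pulse applies $R(\vartheta)=e^{-i\vartheta\sigma_y/2}$ to each of the $N$ atoms. Pulse errors are treated later. Let $\mathcal K$ be complex conjugation in the basis of positions and $\sigma_z$, and let $\Pi=R(\pi)^{\otimes N}$, which is real. The usual time-reversal operator is $\Theta=\Pi\mathcal K$, with $\Theta^2=\Pi^2=(-1)^N$. We apply $\Pi$ at $t=T/2$ and $\Pi^{-1}$ at $t=T$, and require that between these pulses
\begin{equation}\label{mirror}
H(T-t)=\mathcal K H(t)\mathcal K .
\end{equation}
Every static real term satisfies this condition. This includes the kinetic energy, traps, disorder, spin-dependent contact interactions and any Zeeman profile $b(\mathbf r)\sigma_z$. Time-dependent potentials satisfy it if they are played backwards in the second half of the cycle. Further RF pulses about the $y$ axis satisfy it if they are mirrored with opposite sign.

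Let $V$ be the propagator for the first half. The operation $V\mapsto\mathcal KV^\dagger\mathcal K$ reverses the order of the factors $e^{-iH(t)dt}$ and replaces $H(t)$ by $\mathcal KH(t)\mathcal K$. By Eq.~(\ref{mirror}), the result is the propagator for the second half. Since $\Pi^{-1}=\pm\Pi$, the Floquet operator is
\begin{equation}\label{cycle}
U=\Pi^{-1}\mathcal KV^\dagger\mathcal K\,\Pi V=(\Theta V^\dagger\Theta^{-1})\,V .
\end{equation}
Because $\Theta^2$ is a sign, it follows that
\begin{equation}\label{trs}
\Theta U\Theta^{-1}=V^\dagger\,(\Theta V\Theta^{-1})=U^\dagger .
\end{equation}
This is time-reversal symmetry for a driven system \cite{kitagawa}, and it proves the first result. The operator $\Theta$ does not depend on the stray field. If $U\psi=\lambda\psi$, then $U\Theta\psi=\lambda\Theta\psi$, so for odd $N$ all Floquet eigenstates come in Kramers pairs.

The two $\pi$ pulses alone cannot give a strong topological insulator. If $H(t)$ is spin-diagonal, $U$ commutes with $\sigma_z$. The $\mathbb{Z}_2$ index of a time-reversal invariant momentum plane is then the spin-up Chern number modulo two \cite{hasan}. By continuity, this number is the same on parallel planes. The strong index is the difference between two such planes \cite{fkm}, and so it vanishes. Some spin rotation is therefore unavoidable. Since Eq.~(\ref{mirror}) makes additional pulses come in pairs, four pulses are the minimum for cycles of this form with spin-diagonal evolution between pulses.

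We now construct a cycle with four pulses. Label the sites of a cubic lattice by $(m,n,l)$, and let $S_{x,y,z}$ be the unit translations. The two spin states have opposite magnetic moments, and a static gradient points along the diagonal of the $xy$ plane. Between pulses, the single-particle Hamiltonian is
\begin{multline}\label{ham}
H(t)=-\sum_{i=x,y,z}J_i\,(S_i+S_i^\dagger)\\
+W\cos\alpha l+\Delta\,(m+n)\,\sigma_z ,
\end{multline}
with $\alpha=2\pi/3$. The tunneling amplitudes $J_i$ and the period-three superlattice $W$ are real and spin-independent. Their time dependence is given in Table~\ref{tab}. The cycle has six steps, each lasting one Bloch period $\tau=2\pi/\Delta$, and it obeys Eq.~(\ref{mirror}) with $T=6\tau$.

\begin{table}
\caption{\label{tab}The cycle. Unless listed, $J_x=J_y=J_0$ and $J_z=W=0$. Each pulse is applied at the end of its step.}
\begin{ruledtabular}
\begin{tabular}{cll}
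Step & Active terms & Pulse\\
\hline
1 & $J_z$ & \\
2 & $J_x=J_0+J_1\cos(\Delta t-\alpha l)$, $W$ & $R(-\pi/2)$\\
3 & $J_y=J_0+J_1\cos(\Delta t-\alpha l)$, $W$ & $R(\pi)$\\
4 & $J_y=J_0+J_1\cos(\Delta t+\alpha l)$, $W$ & $R(\pi/2)$\\
5 & $J_x=J_0+J_1\cos(\Delta t+\alpha l)$, $W$ & \\
6 & $J_z$ & $R(-\pi)$
\end{tabular}
\end{ruledtabular}
\end{table}

Each step can be integrated exactly, as for a driven chain \cite{korsch}. The transformation $e^{i\Delta t(m+n)\sigma_z}$ removes the tilt and equals the identity at multiples of $\tau$. It turns the $x$ tunneling into $-2J_x\cos(k_x-\sigma_z\Delta t)$, and similarly for $y$. Within one step, the transformed Hamiltonians at different times commute. Unmodulated in-plane tunneling integrates to zero, while
\begin{multline}\label{integral}
2\int_0^\tau\cos(\Delta t-\alpha l)\cos(k-\sigma_z\Delta t)\,dt\\
=\tau\cos(k-\alpha l\sigma_z).
\end{multline}
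With $\kappa=J_1\tau$, $\theta=2J_z\tau$ and $\mu=2W/J_1$, define
\begin{align}
X&=\exp\{i\kappa[\cos(k_x-\alpha l\sigma_z)-\tfrac{\mu}{2}\cos\alpha l]\},\nonumber\\
Y&=\exp\{i\kappa[\cos(k_y-\alpha l\sigma_x)-\tfrac{\mu}{2}\cos\alpha l]\},\nonumber\\
Z&=\exp\{i\tfrac{\theta}{2}(S_z+S_z^\dagger)\}.
\end{align}
Since $R(\pi/2)\sigma_zR(-\pi/2)=\sigma_x$, the first half gives $V=R(-\pi/2)YXZ$. The operator $\Theta$ reverses both $\mathbf k$ and $\bm\sigma$. It therefore commutes with the Hermitian generators of $X$, $Y$ and $Z$, and it also commutes with spin rotations. Equation~(\ref{cycle}) becomes
\begin{equation}\label{U}
U=ZXY^2XZ .
\end{equation}
This is exact for every ratio of tunneling to tilt. It describes the non-Abelian vector potential $\mathbf A=\alpha l\,(\sigma_z,\sigma_x,0)$. Unlike the tilted lattice, $U$ is also symmetric under inversion of $(m,n,l)$.

Our second result can now be stated precisely. \emph{Take $\theta=\pi/3$ and $0<\kappa<\pi/\sqrt3$, and suppose that none of $3\kappa\mu$ and $3\kappa(\pm2-\mu)$ is a multiple of $2\pi$. Then $U$ has three doubly degenerate bands, separated by three global gaps. Writing its eigenvalues as $e^{-i\varphi}$, band $j$ (modulo 3) lies in $|\varphi-2\pi j/3|<\pi/3$. Its strong index is}
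\begin{equation}\label{index}
\nu_j=[\,j\equiv q_+-1\,]+[\,j\equiv q_--1\,]\pmod 2,
\end{equation}
\emph{where $q_\pm=\lfloor3\kappa(\pm2-\mu)/2\pi\rfloor$, and a bracket equals one if the congruence holds modulo 3 and zero otherwise. At the working point}
\begin{equation}\label{point}
\kappa=\theta=\pi/3,\qquad\mu=1,
\end{equation}
\emph{bands $-1$ and $0$ are strong topological insulators. There, every quasienergy gap exceeds $1.43/T$ and every bandwidth is below $0.66/T$.}

To prove this, we first reduce $U$ to a $3\times3$ matrix. Write $\sin\alpha l=(\sqrt3/2)s_l$, where $s_l=0,1,-1$ for $l\equiv0,1,2$, and let
\begin{equation}
\xi=\kappa(\cos k_x+\cos k_y-\mu),\quad a_i=\sqrt3\,\kappa\sin k_i .
\end{equation}
In layer $l$, the product $XY^2X$ equals $e^{2i\xi\cos\alpha l}$ times the spin rotation $e^{is_la_x\sigma_z/2}e^{is_la_y\sigma_x}e^{is_la_x\sigma_z/2}$. This rotation is the identity for $s_l=0$. For $s_l=\pm1$ it is
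\begin{equation}\label{helicity}
\cos a_x\cos a_y+is_l(\sigma_z\sin a_x\cos a_y+\sigma_x\sin a_y).
\end{equation}
In all layers it thus has the form $e^{is_l\rho\Sigma}$, with
\begin{equation}\label{rho}
\cos\rho=\cos a_x\cos a_y .
\end{equation}
The helicity $\Sigma$ is a Pauli matrix whose axis depends on $(k_x,k_y)$ but not on $l$, so it commutes with $U$. For $\Sigma=1$ and Bloch waves $\psi_{l+3}=e^{3ip}\psi_l$, we obtain $u=ZDZ$ with
\begin{equation}
D(\xi,\rho)=\operatorname{diag}(e^{2i\xi},e^{-i\xi+i\rho},e^{-i\xi-i\rho}).
\end{equation}
For $\Sigma=-1$, $\rho$ changes sign. Such matrices also occur in the two-dimensional kicked Hofstadter model, which was studied at $\theta=\pi/3$ in \cite{lababidi}. A related three-band rotor was solved in \cite{wang}.

The eigenvectors of $Z^2$ are plane waves with momenta $p$ and $p\pm\alpha$. Hence $\det Z^2=1$, and the three diagonal elements of $Z^2$ are equal. It follows that $u\in SU(3)$ and
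\begin{equation}\label{trace}
w\equiv\tr u=\tfrac13\tr Z^2\,\tr D .
\end{equation}
This trace is even in $\rho$, so the two helicities are degenerate. The characteristic equation $\lambda^3-w\lambda^2+w^*\lambda-1=0$ reads
\begin{equation}\label{char}
\sin(3\varphi/2)+\operatorname{Im}(we^{-i\varphi/2})=0 .
\end{equation}
If $|w|<1$, the left side alternates in sign at $\varphi=-\pi,-\pi/3,\pi/3,\pi$. Each of the three intervals then contains exactly one root. Moreover $|\sin(3\varphi/2)|\le|w|$ at a root, so
\begin{equation}\label{window}
|\varphi_j-2\pi j/3|\le\tfrac23\arcsin|w| .
\end{equation}

It remains to bound the two traces. Direct evaluation gives
\begin{equation}\label{trD}
|\tr D|^2=1+4\cos\rho\,(\cos\rho+\cos3\xi).
\end{equation}
The eigenvalues of $Z^2$ are those of $D(\theta\cos p,\sqrt3\,\theta\sin p)$. For $\theta=\pi/3$ we therefore have $|\tr Z^2|^2=1+4f(f+c)$, where
\begin{equation}
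f(p)=\cos\!\Big(\frac{\pi}{\sqrt3}\sin p\Big),\quad c(p)=\cos(\pi\cos p).
\end{equation}
Converting the sum $f+c$ into a product yields
\begin{equation}\label{key}
f(f+c)=2f(p)\,f(p+\tfrac\pi3)\,f(p-\tfrac\pi3)\le0 .
\end{equation}
To see the inequality, note that $f(p)<0$ exactly when $p$ modulo $\pi$ lies in $(\pi/3,2\pi/3)$. Unless a factor vanishes, exactly one of the three factors is negative. Thus $|\tr Z^2|\le1$ and $|w|\le|\tr D|/3$.

By Eq.~(\ref{trD}), $|\tr D|=3$ requires $|\cos\rho|=1$. As $|a_i|<\pi$, this forces $\sin k_x=\sin k_y=0$ and $\cos\rho=1$. It then also requires $\cos3\xi=1$, which our assumptions exclude. Hence $\max|w|<1$ over the Brillouin zone, and all three gaps are open.

At the working point, $\cos\rho=f(k_x)f(k_y)$ and $\cos3\xi=-\cos(P+Q)$, where $P=\pi\cos k_x$ and $Q=\pi\cos k_y$. Equation~(\ref{key}) says that $f$ lies between $0$ and $-c$. Therefore $\cos\rho=\Lambda\cos P\cos Q$ for some $\Lambda\in[0,1]$, and
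\begin{multline}
|\tr D|^2=1-4\Lambda(1-\Lambda)\cos^2\!P\cos^2\!Q\\
+\Lambda\sin2P\sin2Q\le2 .
\end{multline}
So $|w|\le\sqrt2/3$. By Eq.~(\ref{window}), each band has a width in $\varphi$ of at most $\frac43\arcsin(\sqrt2/3)<0.66$, and each gap satisfies
\begin{equation}\label{gap}
E_{\rm gap}\,T\ge\tfrac43\arccos(\sqrt2/3)>1.43 .
\end{equation}
For comparison, three perfectly flat and equally spaced bands would give $2\pi/3\approx2.09$.

We turn to the index. For a band with inversion and time-reversal symmetry, $(-1)^\nu$ is the product of the parities of its Kramers pairs at the eight time-reversal invariant momenta \cite{fk}. We apply this to the spectral projectors of $U$. These momenta have $k_x,k_y\in\{0,\pi\}$, where $\rho=0$, and $p\in\{0,\pi/3\}$. At each of them exactly one of the three orbital states is odd. It is $\sin(2\pi l/3)$ for $p=0$ and $\sin(\pi l/3)$ for $p=\pi/3$.

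These two states vanish on the layers $l\equiv0$, so $D$ multiplies them by $e^{-i\xi}$. They are eigenstates of $S_z+S_z^\dagger$ with eigenvalues $-1$ and $+1$, and hence have $\varphi=\xi+\pi/3$ and $\varphi=\xi-\pi/3$. With $q=\lfloor3\xi/2\pi\rfloor$, they belong to bands $q+1$ and $q$. The product of the two parities of band $j$ is thus $-1$ unless $j\equiv q-1$. The points $(k_x,k_y)=(0,\pi)$ and $(\pi,0)$ have equal $\xi$, and their contributions cancel. The points $(0,0)$ and $(\pi,\pi)$ have $q=q_+$ and $q_-$, which gives Eq.~(\ref{index}). At the working point, $q_+=0$ and $q_-=-2$, so $\nu_{-1}=\nu_0=1$. This completes the proof.

In a driven system, band indices do not by themselves say which gaps contain surface states. Consider a hard wall normal to $z$. Take a closed loop in the strip $|\rho|<\pi$ of the $(\xi,\rho)$ plane, avoiding the points $(2\pi q/3,0)$ with integer $q$. The gaps are open along it, and $ZDZ$ is a two-dimensional Floquet system whose momentum along the edge is the loop parameter. We use two known results. The net number of edge modes crossing a gap is invariant under deformations which keep the gap open, and its change across a band is the Chern number \cite{rudner,graf}. With inversion symmetry, the Chern number is odd exactly when the product of the parities at the four invariant momenta is $-1$ \cite{hughes}.

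Let gap $g$ be the one containing $\varphi=\pi+2\pi g/3$. For a small circle around the origin, no mode crosses gap $0$, because $D$ is close to the identity and $Z^2$ has $|\varphi|\le2\pi/3$ even with the wall. The parities found above show that bands $\pm1$ have odd Chern numbers on this circle. The other two gaps are therefore crossed an odd number of times. Increasing $\xi$ by $2\pi/3$ multiplies $D$ by $e^{-2\pi i/3}$. A circle around $(2\pi q/3,0)$ thus gives an odd number exactly when $g\not\equiv q$.

On the lines $k_y=0$ and $k_y=\pi$, $\sigma_z$ is conserved and spin up has $\rho=a_x$. As $k_x$ varies, it traces two ellipses, which together enclose each point with $q_-<q\le q_+$ once. Spin down has the same crossings at $-k_x$. The number of surface states crossing gap $g$ on the two segments $0\le k_x\le\pi$ is therefore, modulo two,
\begin{equation}
\#\{q:\ q_-<q\le q_+,\ q\not\equiv g\ (\mathrm{mod}\ 3)\}.
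\end{equation}
An odd value is the criterion for an odd number of surface Dirac cones \cite{fkm}. At the working point, it is odd in the gaps at $\varphi=\pi/3$ and $\varphi=\pi$.

Next we derive the third result, which shows that the gaps are protected as well as the symmetry. We use the working point with $J_0=J_1=\Delta/6$, so that $J_x+J_y+J_z\le\Delta/2$ at all times. Add a static field $b(\mathbf r)\sigma_z$ of any magnitude, with $b$ changing by at most $\beta$ between neighboring sites. Transform to the frame $e^{-i\zeta(t)b\sigma_z}$, where $\zeta=t-2\tau$ in the first half of the cycle and $\zeta=t-4\tau$ in the second. This removes the added term. It leaves all pulses unchanged, because $\zeta$ vanishes at the $\pi/2$ pulses and jumps to its negative at the $\pi$ pulses.

The only remaining effect is a phase of at most $\beta|\zeta|$ on each bond. The Hamiltonian changes in norm by at most $\Delta\beta|\zeta|$, and $\int_0^T|\zeta|\,dt=5\tau^2$. We also allow a further term of norm at most $v$ which obeys Eq.~(\ref{mirror}), such as disorder or residual tunneling, and an error of norm at most $\eta$ in each pulse. The difference of two propagators is bounded by the integrated difference of their Hamiltonians. In the new frame, the perturbed Floquet operator $U'$ therefore satisfies
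\begin{equation}\label{robust}
\|U'-U\|\le\delta\equiv20\pi^2\beta/\Delta+vT+4\eta .
\end{equation}
Neither the size of the sample nor the magnitude of $b$ appears. In particular, a uniform Zeeman shift leaves the spectrum exactly unchanged.

Every phase in the spectrum of $U'$ lies within $2\arcsin(\delta/2)$ of one of $U$. By Eqs.~(\ref{window}) and (\ref{gap}), all bulk gaps stay open for $\delta\le0.7$. For $\eta=0$, turning on the perturbation preserves $\Theta$ and closes no gap, so the system stays in the same phase. With no other errors, this is guaranteed for stray gradients up to $\beta=0.0035\,\Delta$. For $\eta>0$, $U'$ is within $4\eta$ of a unitary obeying Eq.~(\ref{trs}). The eigenvalues of two unitary matrices can be paired to within the norm of their difference \cite{bhatia}. In any finite sample, the eigenvalues of a Kramers pair thus differ by at most $8\eta$.

For an experiment, consider the $F=1/2$ states of fermionic $^6$Li at low field, which have magnetic moments $\pm\mu_B/3$, in a lattice of spacing $d=532$~nm. A gradient of about 114~G/cm gives $\Delta/h=2$~kHz and $T=3$~ms. The spin-independent part of the Zeeman potential has to be compensated optically. The working point requires $J_1/h=333$~Hz and $J_z/h=W/h=167$~Hz, and gives gaps above $h\times76$~Hz. This is 36\% of the gap $(3-\sqrt3)J_z$ of the two-dimensional model of Ref.~\cite{kennedy} at flux $1/3$ with the same effective tunneling amplitudes.

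The modulation of $J_x$ can be produced by a potential proportional to $\cos(2\pi x/d)\cos(\Delta t\mp\alpha z/d)$, which is a sum of two running lattices. The nonlinear dependence of tunneling on depth is harmless, since only the first harmonic survives the integral in Eq.~(\ref{integral}). The accompanying on-site energy modulation gives every layer the same phase over one step. With light at 532 and 1064~nm, all detunings exceed $10^4$ times the fine-structure splitting.

The main demand is on the pulses, which must act uniformly over the Zeeman detunings in the cloud. These span $\pm80$~kHz for $|m+n|\le20$. Broadband rotation pulses from magnetic resonance \cite{kobzar} are designed for this task. They need not be short if tunneling is frozen while they act, although their duration adds to $T$. A uniform field which drifts within a cycle is not fully refocused, and the leftover echo phase counts towards $\eta$. Equation~(\ref{trs}) covers higher bands and interactions, but the gap and index are single-particle results for Eq.~(\ref{ham}). We have not calculated heating by collisions or interband transitions, nor a protocol for loading a Floquet band.

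The $\mathbb{Z}_2$ indices of the planes $k_y=0$ and $k_y=\pi$ could be measured interferometrically \cite{grusdt14}, and surface modes could be imaged at an optical wall, as has been done for Floquet edge modes \cite{braun}. A direct test of the echo is to scan the bias field within the bandwidth of the pulses. The quasienergies, including those of the surface Dirac points, should not move.

In summary, far-detuned light and a static gradient, which previously gave an Abelian spin Hall system, give a three-dimensional strong topological insulator once four uniform RF pulses are added to each cycle. The same pulses make time-reversal symmetry exact in the presence of static Zeeman shifts. This protection relies only on Eq.~(\ref{mirror}), so it also applies to other lattices and to interacting gases.

\end{document}
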